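# Interprocedural Flat Octagonal Reachability Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider recursive integer programs whose statements are octagonal relations, and ask whether such a program has an execution along a control path in a given language $w_1^*\ldots w_d^*$. Ganty and Iosif showed that this problem is NP-hard and in NEXPTIME, and that it is NP-complete when the index of derivations is constant. We close the gap: the problem is NP-complete with no assumption on the index. In fact, an existential Presburger formula for the exact input-output relation can be computed in deterministic polynomial time. The proof folds each execution along its matching calls and returns into $O(d^2)$ octagonal loops. We also determine which bounds on $d$ and on the number of variables make the problem polynomial. Finally, if the control paths of the program form a bounded language but no expression $w_1^*\ldots w_d^*$ is supplied, reachability is NEXPTIME-complete, and NP-complete for every constant index.

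## 1 Introduction

This paper settles the complexity of *flat-octagonal reachability*. An instance $\mathrm{REACH}_{fo}(\mathcal P,\mathbf b)$ consists of a program $\mathcal P$ and a bounded expression $\mathbf b=w_1^*\ldots w_d^*$ over its statements. The program has possibly recursive procedures and local and global integer variables. Its statements are conjunctions of constraints $\pm x\pm y\le c$ on current and next values. The question is whether some complete execution of $\mathcal P$ follows a word of $\mathbf b$.

Without procedures, the problem is NP-complete [5]. With procedures, Ganty and Iosif [10, Theorem 2] proved membership in NEXPTIME, and NP-completeness when only derivations of constant index are considered. They left the gap between NP and NEXPTIME open. To our knowledge, it has not been narrowed since.

We show that the problem is NP-complete (Theorem 1). The procedure of [10] follows the derivations of the grammar of $\mathcal P$, and pays an exponential price in their index. However, the effect of a control path depends only on the path, and not on how it was derived. We therefore impose two separate conditions on the exponents $n_1,\ldots,n_d$:

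1. The word $w_1^{n_1}\ldots w_d^{n_d}$ is a control path of $\mathcal P$. This is a standard condition on Parikh images.
2. The word is feasible. We show that its calls and returns fall into $O(d^2)$ groups, each of which acts as a single octagonal loop over two copies of the variables.

The following procedure illustrates the second step.

```
int P(int x) {
  if (x == 0) return 0;                    // t0
  assume(x >= 1); int z = P(x-1);          // <c ... c>
  if (*) return z+2;                       // t1
  else { assume(z <= x); return z-1; }     // t2
}
```

Its control paths are generated by $X\to t_0\mid \langle c\,X\,c\rangle\,Y$ and $Y\to t_1\mid t_2$, where $\langle c$ is the call and $c\rangle$ the return. Those in $\mathbf b=(\langle c)^*\,t_0^*\,(c\rangle t_1)^*\,(c\rangle t_2\,c\rangle t_1)^*$ are the words

$$(\langle c)^{2m}\;(\langle c)^{n}\;t_0\;(c\rangle t_1)^n\;(c\rangle t_2\,c\rangle t_1)^m .$$

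Read such a word from both ends towards the middle. We first see $m$ copies of the pair $(\langle c\,\langle c,\; c\rangle t_2\,c\rangle t_1)$, then $n$ copies of the pair $(\langle c,\; c\rangle t_1)$. Each pair contains its calls together with their returns. It therefore defines an octagonal relation between the valuations at its two outer ends and those at its two inner ends. The recursion has become two ordinary loops.

Two further results describe the limits of the NP bound. Theorem 2 classifies the problem under all bounds on $d$ and on the number of variables. Theorem 3 removes $\mathbf b$ from the input, and assumes only that some bounded expression contains all control paths. Both upper bounds of [10] still hold in this more succinct setting, and there both are tight.

Section 2 collects definitions and known results, and Section 3 defines the problem. Section 4 presents the folding. Section 5 gives the decision procedure and the three theorems, and Section 6 discusses related work. Proofs omitted from the text are in the appendix.

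## 2 Preliminaries

We write $|w|$ for the length of a word $w$ and $(w)_p$ for its $p$th symbol. A *bounded expression* is an expression $\mathbf b=w_1^*\ldots w_d^*$ with nonempty words $w_i$. Its size is $|\mathbf b|=\sum_i|w_i|$. For $\mathbf n\in\mathbb N^d$ we put $\mathbf b(\mathbf n)=w_1^{n_1}\ldots w_d^{n_d}$. A language is *bounded* if it is included in some bounded expression.

A context-free grammar $G=\langle\Xi,\Sigma,\Delta\rangle$ has nonterminals $\Xi$, terminals $\Sigma$ and productions $\Delta$. We write $|G|$ for its size and $L_X(G)$ for the language of $X\in\Xi$. A derivation has *index* at most $k$ if none of its sentential forms has more than $k$ occurrences of nonterminals. The words having such a derivation from $X$ form $L^{(k)}_X(G)$.

Relations are composed from left to right, and $R^0$ is the identity. An *octagonal constraint* is a conjunction of atoms $\pm x\pm y\le c$ over integer variables, where $x=y$ is allowed and $c\in\mathbb Z$ is written in binary. An *octagonal relation* on $\mathbb Z^{\mathbf x}$ is one defined by such a constraint over $\mathbf x\cup\mathbf x'$.

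A *formula* is an existential formula of Presburger arithmetic, with constants in binary. A *closed form* of a relation $R$ is a formula $\widehat R(n,\mathbf x,\mathbf x')$ that defines $R^n$ for every $n\in\mathbb N$. We use four known results.

**Fact 1** ([2, 4])**.** *In polynomial time one can decide whether an octagonal constraint has an integer solution, and compute an octagonal constraint for the projection of its integer solutions onto given variables.*

**Fact 2** (Konečný [16])**.** *A closed form of an octagonal relation can be computed in polynomial time.*

**Fact 3** ([24], see also [15])**.** *A formula defining the Parikh image of the language of a context-free grammar can be computed in polynomial time.*

**Fact 4** ([3, 18, 21])**.** *Satisfiability of formulas is in NP. It is in P when the total number of variables is bounded by a constant.*

## 3 Interprocedural Flat Octagonal Reachability

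**Balanced words.** The alphabet $\Sigma$ is partitioned into *internal* symbols, *calls* and *returns*. Their *heights* are $0$, $1$ and $-1$, respectively. The height $h(w)$ of a word is the sum of the heights of its symbols. A word is *balanced* if it has height $0$ and no prefix of negative height.

A call *matches* a later return if the factor strictly between them is balanced. As usual [1], a word is balanced if and only if its calls and returns can be paired off, each call with a later return, so that no two pairs cross. This pairing is then the matching relation.

**Word-based semantics.** An *interpretation* over a set $D$ consists of a relation $\rho_a\subseteq D^2$ for every $a\in\Sigma$, and a *frame condition* $\phi_{c,r}\subseteq D^2$ for every call $c$ and return $r$. A *run* on $w$ is a sequence $\nu_0,\ldots,\nu_{|w|}$ in $D$ such that

- $(\nu_{p-1},\nu_p)\in\rho_{(w)_p}$ for every position $p$, and
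- $(\nu_{p-1},\nu_{p'})\in\phi_{(w)_p,(w)_{p'}}$ whenever position $p$ matches position $p'$.

A run restricts to a run on every factor. For balanced $w$, let $[\![w]\!]$ be the set of pairs $(\nu_0,\nu_{|w|})$ over all runs on $w$. For other words, let $[\![w]\!]=\emptyset$. Then $[\![\varepsilon]\!]$ is the identity, and for internal $t$ and balanced $u,v$,

$$[\![t\,v]\!]=\rho_t\circ[\![v]\!],\qquad [\![c\,u\,r\,v]\!]=\big((\rho_c\circ[\![u]\!]\circ\rho_r)\cap\phi_{c,r}\big)\circ[\![v]\!].\tag{1}$$

These are the equations that define the semantics in [10].

**Programs.** An *octagonal program* $\mathcal P$ consists of a grammar $G$, an initial nonterminal $I$, a list $\mathbf x$ of $N$ variables, and an interpretation over $\mathbb Z^{\mathbf x}$ by octagonal relations. The productions have the forms

$$X\to t,\qquad X\to t\,Y,\qquad X\to\langle t\;Y\;t\rangle\,Z .$$

In the first two, $t$ is internal. In the third, $\langle t$ is a call and $t\rangle$ is the associated return. The frame condition of a call and a return that are not associated is empty.

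Our upper bounds allow arbitrary octagonal frame conditions, and allow a symbol to occur in several productions. Our lower bounds use neither possibility.

**Reachability problem.** Let $[\![\mathcal P]\!]$, $[\![\mathcal P]\!]^{(k)}$ and $[\![\mathcal P]\!]_{\mathbf b}$ be the unions of $[\![w]\!]$ over $w$ in $L_I(G)$, $L_I^{(k)}(G)$ and $L_I(G)\cap\mathbf b$, respectively. The problem $\mathrm{REACH}_{fo}(\mathcal P,\mathbf b)$ asks whether $[\![\mathcal P]\!]_{\mathbf b}\ne\emptyset$.

## 4 Folding Bounded Executions

This section applies to any interpretation over any set $D$, and makes no use of the grammar.

**Contexts.** A *context* is a pair $(u,v)$ of words such that $uv$ is balanced. A run on $(u,v)$ consists of a run $\nu_0,\ldots,\nu_{|u|}$ on $u$ and a run $\mu_0,\ldots,\mu_{|v|}$ on $v$, subject to the frame conditions between them. That is, $(\nu_{p-1},\mu_{p'})\in\phi_{(u)_p,(v)_{p'}}$ whenever position $p$ of $u$ matches position $p'$ of $v$ in $uv$.

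The *outer pair* of the run is $(\nu_0,\mu_{|v|})$, and its *inner pair* is $(\nu_{|u|},\mu_0)$. Let $[\![u,v]\!]$ be the relation on $D^2$ that links the outer pair of each run to its inner pair.

**Lemma 1.** *If $(u,v)$ and $(u',v')$ are contexts, then so is $(uu',v'v)$, and*
$$[\![uu',v'v]\!]=[\![u,v]\!]\circ[\![u',v']\!].$$
*Moreover, $(\nu,\nu')\in[\![uv]\!]$ if and only if $((\nu,\nu'),(\mu,\mu))\in[\![u,v]\!]$ for some $\mu\in D$.*

**Example 1.** For the program of the introduction, let $\rho_{\langle c}\equiv x\ge1\wedge x'=x-1$, $\rho_{c\rangle}\equiv z'=z$ and $\rho_{t_1}\equiv x'=x\wedge z'=z+2$, with frame condition $x'=x$. Use subscripts $I$ and $O$ for the two components of a pair, and primes for the inner pair. For $n\ge1$,

$$[\![\langle c,\;c\rangle t_1]\!]^n\;\equiv\; x_I\ge n\,\wedge\, x_I'=x_I-n\,\wedge\, x_O=x_I\,\wedge\, z_O=z_O'+2n.\qquad\blacksquare$$

**Monotone words.** A word is *rising* if it has positive height and no prefix of negative height. It is *falling* if it has negative height and no suffix of positive height. It is *monotone* if it is rising, falling or balanced.

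**Lemma 2.** *From $\mathbf b$ one can compute in polynomial time monotone words $z_1,\ldots,z_{3d}$, each of length at most $|\mathbf b|$, such that for all $\mathbf n\in\mathbb N^d$,*
$$\mathbf b(\mathbf n)=z_1^{e_1}\ldots z_{3d}^{e_{3d}},\quad\text{where}\quad e_{3i-2}=e_{3i}=\min(n_i,1),\quad e_{3i-1}=n_i-\min(n_i,1).\tag{2}$$

Fix these words and put $a_i=|h(z_i)|$. For $\mathbf e\in\mathbb N^{3d}$, let $W=z_1^{e_1}\ldots z_{3d}^{e_{3d}}$. We call $z_i^{e_i}$ the $i$th *block* of $W$.

A rising word $z_i$ has $a_i$ unmatched calls and no unmatched return. We can thus fix a factorization $z_i=z_i[1]\ldots z_i[a_i]$ in which each factor is one call between two balanced words. Symmetrically, a falling word factorizes as $z_j=z_j[a_j]\ldots z_j[1]$, each factor being one return between two balanced words.

We call these factors *steps*, and their distinguished calls and returns *keys*. Extend the numbering periodically, by $z_i[s+a_i]=z_i[s]$. A rising block is then $z_i[1]\ldots z_i[e_ia_i]$, and a falling block is $z_j[e_ja_j]\ldots z_j[1]$.

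**Plans.** Let $E$ be the set of pairs $(i,j)$ with $i<j$, $z_i$ rising and $z_j$ falling. A *plan* for $\mathbf e$ is a family $(\ell_{ij})_{(i,j)\in E}$ of natural numbers such that:

- **(P1)** $\sum_j\ell_{ij}=e_ia_i$ for every rising $z_i$, and $\sum_i\ell_{ij}=e_ja_j$ for every falling $z_j$;
- **(P2)** $\ell_{ij}=0$ or $\ell_{i'j'}=0$, whenever $(i,j),(i',j')\in E$ and $i<i'<j<j'$.

The number $\ell_{ij}$ is meant to count the calls of block $i$ that return in block $j$. Given a plan, define the offsets $f_{ij}=\sum_{j'>j}\ell_{ij'}$ and $g_{ij}=\sum_{i'<i}\ell_{i'j}$, and the words

$$u_{ij}=z_i[f_{ij}+1]\ldots z_i[f_{ij}+\ell_{ij}],\qquad v_{ij}=z_j[g_{ij}+\ell_{ij}]\ldots z_j[g_{ij}+1].$$

Each $(u_{ij},v_{ij})$ is a context. By (P1), a rising block $i$ is the product of the $u_{ij}$ by decreasing $j$. A falling block $j$ is the product of the $v_{ij}$ by decreasing $i$.

Thus $W$ is a product of $J\le 9d^2$ possibly empty *pieces*: the words $u_{ij}$, the words $v_{ij}$, and the blocks with balanced $z_i$. The order of the pieces depends neither on $\mathbf e$ nor on the plan. Given $y_0,\ldots,y_J\in D$, we write $\mathrm{in}(\pi)=y_{s-1}$ and $\mathrm{out}(\pi)=y_s$ when $\pi$ is the $s$th piece.

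**Lemma 3 (Folding).** *The word $W$ is balanced if and only if $\mathbf e$ has a plan. Given a plan, $(\nu,\nu')\in[\![W]\!]$ if and only if there are $y_0,\ldots,y_J\in D$ with $y_0=\nu$ and $y_J=\nu'$ such that:*

- **(F1)** *$(\mathrm{in}(z_i^{e_i}),\mathrm{out}(z_i^{e_i}))\in[\![z_i]\!]^{e_i}$ for every balanced $z_i$;*
- **(F2)** *$\big((\mathrm{in}(u_{ij}),\mathrm{out}(v_{ij})),\,(\mathrm{out}(u_{ij}),\mathrm{in}(v_{ij}))\big)\in[\![u_{ij},v_{ij}]\!]$ for every $(i,j)\in E$.*

The words $u_{ij}$ and $v_{ij}$ have periods of $a_i$ and $a_j$ steps. Read together, they have a period of $a_ia_j\le|\mathbf b|^2$ steps. For a given $(i,j)\in E$, define

$$T_{f,g,r}=[\![\,z_i[f+1]\ldots z_i[f+r],\;\;z_j[g+r]\ldots z_j[g+1]\,]\!].$$

**Lemma 4.** *If $f_{ij}\equiv f\pmod{a_i}$, $g_{ij}\equiv g\pmod{a_j}$ and $\ell_{ij}=q\,a_ia_j+r$, with $f,g,q,r\in\mathbb N$, then*
$$[\![u_{ij},v_{ij}]\!]=(T_{f,g,a_ia_j})^q\circ T_{f,g,r}.$$

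## 5 A Decision Procedure for $\mathrm{REACH}_{fo}(\mathcal P,\mathbf b)$

The procedure builds a formula $\Lambda$ for the control flow and a formula $\Psi$ for the data, and tests their conjunction for satisfiability. This yields our main result.

**Theorem 1.** *Given an octagonal program $\mathcal P$ and a bounded expression $\mathbf b$, one can compute in deterministic polynomial time an existential Presburger formula $\Phi(\mathbf n,\mathbf x,\mathbf x')$ that holds exactly when*
$$\mathbf b(\mathbf n)\in L_I(G)\quad\text{and}\quad(\mathbf x,\mathbf x')\in[\![\mathbf b(\mathbf n)]\!].$$
*The problem $\mathrm{REACH}_{fo}(\mathcal P,\mathbf b)$ is NP-complete. Both claims remain true if $G$ is an arbitrary context-free grammar over $\Sigma$.*

In particular, $\exists\mathbf n.\,\Phi$ defines $[\![\mathcal P]\!]_{\mathbf b}$. Arbitrary existential Presburger conditions on the inputs, outputs and exponents can be added without leaving NP.

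### 5.1 The General Case

**Lemma 5.** *For any context-free grammar $G$, one can compute in polynomial time a formula $\Lambda(\mathbf n)$ that holds exactly when $\mathbf b(\mathbf n)\in L_I(G)$.*

*Proof.* A nondeterministic finite transducer of size polynomial in $|\mathbf b|$ reads copies of $w_1$, then copies of $w_2$, and so on. It outputs a fresh letter $\#_i$ after each copy of $w_i$. The image of $L_I(G)$ is $\{\#_1^{n_1}\ldots\#_d^{n_d}\mid\mathbf b(\mathbf n)\in L_I(G)\}$. The usual triple construction, applied to a binary normal form of $G$, gives a grammar for this image in polynomial time. Apply Fact 3. ∎

**Lemma 6.** *For an octagonal interpretation, one can compute in polynomial time a formula $\Psi(\mathbf n,\mathbf x,\mathbf x')$ that holds exactly when $(\mathbf x,\mathbf x')\in[\![\mathbf b(\mathbf n)]\!]$. If each closed form used has at most $\kappa$ bound variables, then $\Psi$ has $O(d^2(N+\kappa))$ variables.*

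*Proof.* We need the relations $[\![z_i]\!]$ for balanced $z_i$. For each $(i,j)\in E$ we also need the relations $T_{f,g,r}$ with $f<a_i$, $g<a_j$ and $r\le a_ia_j$. There are polynomially many of these, and each comes from a word or context of length at most $2|\mathbf b|^3$.

The runs on such a word or context are the integer solutions of an octagonal constraint of polynomial size, with one copy of $\mathbf x$ for each element of the run. By Fact 1, all these relations are octagonal, over $N$ or $2N$ variables, and are computable in polynomial time. By Fact 2, their closed forms are also computable in polynomial time.

For $(i,j)\in E$, let $\mathbf o$ and $\mathbf i$ be the outer and inner pairs in (F2). Let $\Theta_{ij}$ be

$$\exists q,q_1,q_2\in\mathbb N\;\exists\mathbf p\;\bigvee_{\substack{0\le f<a_i,\ 0\le g<a_j\\ 0\le r<a_ia_j}}\left(\begin{array}{c}f_{ij}=a_iq_1+f\;\wedge\;g_{ij}=a_jq_2+g\;\wedge\;\ell_{ij}=a_ia_jq+r\\[2pt] \wedge\;\;\widehat{T_{f,g,a_ia_j}}(q,\mathbf o,\mathbf p)\;\wedge\;T_{f,g,r}(\mathbf p,\mathbf i)\end{array}\right).$$

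Here $a_i$ and $a_j$ are constants, and $f_{ij}$ and $g_{ij}$ are linear terms in the plan. There are at most $|\mathbf b|^4$ disjuncts. By Lemma 4, $\Theta_{ij}$ expresses (F2) for the pair $(i,j)$.

The formula $\Psi$ quantifies existentially over $\mathbf e$, the numbers $\ell_{ij}\in\mathbb N$ and the valuations $y_0,\ldots,y_J$. Its body is the conjunction of:

- the equations for $\mathbf e$ in (2), and the conditions (P1) and (P2);
- the equations $y_0=\mathbf x$ and $y_J=\mathbf x'$;
- the condition (F1), written with closed forms, and all the formulas $\Theta_{ij}$.

Lemmas 2 and 3 show that $\Psi$ is correct. The disjuncts of $\Theta_{ij}$ can share their bound variables, which gives the stated number of variables. ∎

*Proof of Theorem 1.* Take $\Phi=\Lambda\wedge\Psi$. Then $[\![\mathcal P]\!]_{\mathbf b}\ne\emptyset$ if and only if $\Phi$ is satisfiable, which is an NP question by Fact 4. The form of the productions was not used. NP-hardness is known [5, 10], and is also shown in Appendix B.3. ∎

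### 5.2 Constant Parameters

Bounding the index does not lower the complexity, since hardness holds without procedures. The parameters that matter are the number $d$ of words and the number $N$ of variables.

**Theorem 2.** *Let $d_0,N_0\in\{1,2,\ldots\}\cup\{\infty\}$, and restrict $\mathrm{REACH}_{fo}$ to octagonal programs and bounded expressions with $d\le d_0$ and $N\le N_0$. The restricted problem is in P if $d_0\le2$, or if $d_0$ and $N_0$ are both finite. In all other cases it is NP-complete.*

For constant $d$ and $N$, we want $\Phi$ to have a constant number of variables. The formula of Fact 3 is unsuitable for this purpose. We instead treat the control flow as a second interpretation, over a finite set, and fold it too.

Let $F=\Delta\cup\{\bot\}$, and let $\Delta_X$ be the set of productions with head $X$. An element of $F$ is the next production to apply, and $\bot$ means that the current procedure has finished. The *control interpretation* consists of the least relations such that:

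- if $p=(X\to t)$, then $(p,\bot)\in\rho_t$;
- if $p=(X\to tY)$, then $\{p\}\times\Delta_Y\subseteq\rho_t$;
- if $p=(X\to\langle t\,Y\,t\rangle Z)$, then $\{p\}\times\Delta_Y\subseteq\rho_{\langle t}$ and $\{p\}\times\Delta_Z\subseteq\phi_{\langle t,\,t\rangle}$;
- $\rho_r=\{\bot\}\times F$ for every return $r$.

We write $[\![\cdot]\!]_F$ for its semantics.

**Lemma 7.** *We have $w\in L_X(G)$ if and only if $(p,\bot)\in[\![w]\!]_F$ for some $p\in\Delta_X$.*

**Lemma 8.** *(i) For each constant $N$, closed forms of octagonal relations over $N$ variables can be computed in polynomial time with a constant number of bound variables. (ii) For an explicitly listed relation on a finite set, a closed form with one bound variable can be computed in polynomial time.*

### 5.3 Bounded Programs

Following [11], we call $\mathcal P$ *bounded* if $L_I(G)$ is a bounded language. This property is decidable in polynomial time [12], and the semantics of such a program is computable [11]. Its bounded expressions may all be exponentially larger than the program itself, so Theorem 1 does not place reachability in NP. The exact complexity is as follows.

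**Theorem 3.** *For bounded octagonal programs $\mathcal P$, given without a bounded expression:*

1. *deciding $[\![\mathcal P]\!]\neq\emptyset$ is NEXPTIME-complete, and hardness holds for nonrecursive programs with four global variables;*
2. *for every constant $k\ge1$, deciding $[\![\mathcal P]\!]^{(k)}\ne\emptyset$ is NP-complete.*

The upper bounds combine Theorem 1 with the next lemma.

**Lemma 9.** *Let $\mathcal P$ be a bounded program with $M$ nonterminals.*

1. *$L_I(G)=L_I^{(M)}(G)$.*
2. *For every $k\ge1$, the language $L_I^{(k)}(G)$ is included in a bounded expression of size $|G|^{O(k)}$.*

## 6 Related Work

The closest work is that of Ganty and Iosif [10], whose model and problem we use. They show that the bounded control sets on which their method rests can be exponentially long [10, Lemma 4]. Our procedure builds no control sets, so this obstacle does not apply to it.

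The idea of simulating recursion with an input copy and an output copy of the variables comes from Ganty, Iosif and Konečný [11], who apply it along derivations of bounded index. Composition of contexts is standard in the algebraic theory of visibly pushdown languages; see, for example, [14]. What we add is the decomposition of $w_1^{n_1}\ldots w_d^{n_d}$ into $O(d^2)$ periodic contexts, described by linear constraints on a plan.

The iteration of difference bounds and octagonal relations was studied in [7, 6, 4, 5]. The polynomial-time closed form that we rely on is due to Konečný [16]. The proof of Lemma 8(i) adapts the zigzag automata of [6] and the path schemes of [5, 16].

Lemma 5 follows the use of Parikh images by Esparza and Ganty [8]. Esparza, Ganty and Majumdar [9] proved NP-completeness of reachability modulo a bounded expression for recursive counter machines. Their counters are global and their stack alphabet is finite, whereas here every pending call can hold integers.

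The first part of Lemma 9 is a version of a theorem of Luker [19], and its proof uses the commutativity property of Ginsburg and Spanier [13].

# Appendix

Appendix A proves the folding lemmas, and so completes the proof of Theorem 1. Appendices B and C prove Theorems 2 and 3.

## A Folding

### A.1 Proof of Lemma 1

In $uu'v'v$, the balanced factor $u'v'$ is matched within itself. Deleting it does not change the matching of the other symbols. Hence the constraints on a run on $(uu',v'v)$ are those for $(u,v)$ together with those for $(u',v')$.

The two families of constraints share only the value between $u$ and $u'$ and the value between $v'$ and $v$. These values form the inner pair of $(u,v)$ and the outer pair of $(u',v')$, which proves the equation. For the second claim, a run on $uv$ is exactly a run on $(u,v)$ whose two inner values coincide. ∎

### A.2 Proof of Lemma 2

Write $w_i=w'w''$, where $w'$ is a prefix of least height. Then no suffix of $w'$ has positive height, and no prefix of $w''$ has negative height. So $w'$ and $w''$ are monotone.

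A prefix of $w''w'$ is either a prefix of $w''$, or has height at least $h(w'')+h(w')=h(w_i)$. Thus $w''w'$ is rising or balanced if $h(w_i)\ge0$.

Every suffix of $w''$ has height at most $h(w'')$. So a suffix of $w''w'$ is either a suffix of $w'$, or has height at most $h(w_i)$. Thus $w''w'$ is falling if $h(w_i)<0$.

Put $z_{3i-2}=w'$, $z_{3i-1}=w''w'$ and $z_{3i}=w''$. Equation (2) follows from $w_i^n=w'(w''w')^{n-1}w''$ for $n\ge1$, and from the fact that all three exponents vanish for $n=0$. ∎

### A.3 Proof of Lemma 3

Every symbol of $W$ other than a key lies in one of the designated balanced factors: a balanced part of a step, or a block with balanced $z_i$. These factors are matched within themselves and contain no keys.

Suppose that $W$ is balanced. Then its key calls are matched bijectively with its key returns. Let $\ell_{ij}$ be the number of key calls in block $i$ that match a key return in block $j$. Condition (P1) counts the keys of each block, and (P2) holds because matched pairs do not cross. So $\mathbf e$ has a plan.

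Conversely, take any plan. For $1\le s\le\ell_{ij}$, pair the $s$th key of $u_{ij}$ from the left with the $s$th key of $v_{ij}$ from the right. Pair the other calls and returns within their balanced factors. The pairs of the second kind enclose no key, so they cross no pair.

Now consider two pairs of keys, belonging to $(i,j)$ and $(i',j')$. Up to symmetry, there are four cases.

- If $(i,j)=(i',j')$, the pairs are nested by construction.
- If $i=i'$ and $j<j'$, the pieces occur in the order $u_{ij'},u_{ij},v_{ij},v_{ij'}$, so the pairs are nested.
- If $i<i'$ and $j=j'$, the order is $u_{ij},u_{i'j},v_{i'j},v_{ij}$, so the pairs are nested.
- If $i<i'$ and $j\ne j'$, the four blocks are distinct. A crossing would mean $i<i'<j<j'$, which (P2) excludes.

Thus no two pairs cross. It follows that $W$ is balanced and that this pairing is its matching relation.

Every constraint on a run on $W$ therefore belongs either to one block with balanced $z_i$, or to one pair $u_{ij},v_{ij}$. In the first case, the constraints are those for a run on $z_i^{e_i}$, and $[\![z_i^{e_i}]\!]=[\![z_i]\!]^{e_i}$ by (1). In the second case, they are those for a run on the context $(u_{ij},v_{ij})$.

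Different groups of constraints share only the values $y_0,\ldots,y_J$ at the boundaries of pieces. Quantifying the remaining values group by group gives (F1) and (F2). An empty block or an empty context contributes the identity relation, as required. ∎

### A.4 Proof of Lemma 4

Let $(U,V)$ and $(U',V')$ be the contexts that define $T_{f,g,a_ia_j}$ and $T_{f,g,r}$. Since $a_ia_j$ is a multiple of both periods, $u_{ij}=U^qU'$ and $v_{ij}=V'V^q$. Apply Lemma 1. ∎

## B Constant Parameters

### B.1 Proof of Lemma 7

Words of $L_X(G)$ are balanced, so only balanced $w$ need be considered. A nonempty balanced word starts with an internal symbol or a call, and $\bot$ has no successor under either. Hence $(\bot,\bot)\in[\![w]\!]_F$ if and only if $w=\varepsilon$.

We show by induction on $|w|$ that, for $p\in\Delta$, we have $(p,\bot)\in[\![w]\!]_F$ if and only if $w$ has a derivation starting with $p$. For $w=\varepsilon$, both sides are false. For the other cases we use (1) and the induction hypothesis.

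- Let $w=tv$ with $t$ internal. The left side holds exactly when $p=(X\to t)$ and $v=\varepsilon$, or $p=(X\to tY)$ and $v\in L_Y(G)$.
- Let $w=c\,u\,r\,v$ with $u,v$ balanced. This factorization is unique. The left side holds exactly when $p=(X\to c\,Y\,r\,Z)$, $u\in L_Y(G)$ and $v\in L_Z(G)$.

In both cases this is the right side. ∎

### B.2 Proof of Lemma 8

**(ii)** Number the elements of the set. For any two elements, the lengths of the walks from one to the other are the word lengths accepted by a unary automaton. They form a union of polynomially many arithmetic progressions, computable in polynomial time [23]. Take the disjunction over all pairs and all progressions, with one shared variable for the multiplier.

**(i)** The graph of an octagonal constraint has the literals $\pm y$ as vertices. An atom $\lambda+\mu\le c$ gives edges $\lambda\to-\mu$ and $\mu\to-\lambda$ of weight $c$. Let $\delta$ denote the shortest-path distance. By [17, 2], the constraint has no integer solution if and only if the graph has a negative cycle, or

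$$\lfloor\delta(y,-y)/2\rfloor+\lfloor\delta(-y,y)/2\rfloor<0\quad\text{for some variable }y.$$

Without negative cycles, the two distances have a nonnegative sum. The inequality then says that both are odd and that their sum is zero. Hence there is no integer solution if and only if there is an *obstruction*, of one of two kinds:

- **(A)** a simple cycle of weight at most $-1$;
- **(B)** simple paths from some $y$ to $-y$ and from $-y$ to $y$, each of odd weight, with total weight at most $0$.

Call such a cycle, or such a pair of odd paths, a *candidate* when the bound on the total weight is dropped.

Let $R$ be an octagonal relation over $N$ variables, with only the strongest atom kept for each left-hand side. Its *shape* records which left-hand sides occur, and the parities of their constants. There are finitely many shapes.

For $n\ge1$, we have $(\nu,\nu')\in R^n$ if and only if the following system has an integer solution. It consists of $R(\mathbf x^{s-1},\mathbf x^s)$ for $1\le s\le n$, and of the boundary atoms $\pm2x^0\le\pm2\nu(x)$ and $\pm2x^n\le\pm2\nu'(x)$ for $x\in\mathbf x$, with equal signs on the two sides.

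The *type* of a candidate records its kind and the boundary edges used by its cycle or by each of its paths. There are finitely many types. Encode the rest of the candidate by a word of length $n$, whose $s$th letter lists the edges that the cycle, or each path, takes from the $s$th copy of $R$.

Fix a shape and a type. Being a simple path or cycle is expressible in monadic second-order logic over this word. The parities of weights are determined by the word and the shape, because boundary edges have even weight. So the encodings of candidates form a regular language. Its Parikh image is a finite union of linear sets that depends only on the shape and the type.

A candidate with Parikh vector $\mathbf v$ has length $\|\mathbf v\|$, the sum of the entries of $\mathbf v$. Its weight is $\tau(\nu,\nu')+\omega(\mathbf v)$. Here $\tau$ is a linear form determined by the type, and $\omega$ is a linear form whose coefficients are sums of constants of $R$.

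Consider one linear set $\mathbf v_0+\mathbb N\mathbf v_1+\cdots+\mathbb N\mathbf v_m$ with nonzero periods. If $m\ge1$, let the period $\mathbf v_s$ minimize $\omega(\mathbf v_s)/\|\mathbf v_s\|$. Replacing $\|\mathbf v_s\|$ copies of another period $\mathbf v_i$ by $\|\mathbf v_i\|$ copies of $\mathbf v_s$ preserves the length and does not increase the weight. So, for each length, the least weight is attained by using every other period fewer than $\|\mathbf v_s\|$ times.

List all choices of $s$ and of these small multiplicities, together with the pair $(\mathbf v_0,\mathbf 0)$, for every linear set. This gives finitely many pairs $(\mathbf u,\mathbf v)$, depending only on the shape and the type. Every vector $\mathbf u+j\mathbf v$ belongs to the Parikh image, and these vectors attain the least weight for every length.

Consequently, $(\nu,\nu')\in R^n$ if and only if, for every type and each of its pairs,

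$$\forall j\in\mathbb N:\quad n=\|\mathbf u\|+j\|\mathbf v\|\;\Longrightarrow\;\tau(\nu,\nu')+\omega(\mathbf u)+j\,\omega(\mathbf v)\ge\theta,$$

where $\theta=0$ for kind (A) and $\theta=1$ for kind (B).

If $\mathbf v=\mathbf 0$, the variable $j$ disappears. Otherwise the condition can be written existentially, using the quotient and remainder of $n-\|\mathbf u\|$ divided by $\|\mathbf v\|$. For constant $N$, the lists of pairs are constants of the algorithm. Adding the case $n=0$ gives the required closed form. ∎

### B.3 Proof of Theorem 2

**Constant $d$ and $N$.** By Lemmas 6 and 8(i), we can compute $\Psi$ in polynomial time with a constant number of variables.

Next, identify $F$ with an interval of integers and repeat the construction of Lemma 6 for the control interpretation. The relations $[\![z_i]\!]_F$ are computed explicitly by (1). Each $T_{f,g,r}$ is, by Lemma 1, a composition of relations of contexts with one step on each side. These are in turn obtained from the relations of their two keys and four balanced parts. All this takes polynomial time, and Lemma 8(ii) supplies the closed forms.

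We obtain a formula $\Psi_F$ with a constant number of variables. By Lemma 7, $\Lambda$ can be replaced by $\exists p\in\Delta_I.\,\Psi_F(\mathbf n,p,\bot)$. Fact 4 then decides satisfiability in polynomial time.

**At most two words.** Let $W=w_1^{n_1}w_2^{n_2}$ be a shortest word of $L_I(G)\cap\mathbf b$ with $[\![W]\!]\ne\emptyset$, taking $n_2=0$ if $d=1$. By Lemma 7, $(p,\bot)\in[\![W]\!]_F$ for some $p\in\Delta_I$. Every balanced factor of $W$ has nonempty semantics, because runs restrict to factors. We show that $n_1,n_2\le|F|^2|\mathbf b|$.

Suppose first that $h(w_1^{n_1})=0$. Then each $w_i$ with $n_i>0$ is balanced, and $[\![W]\!]_F=[\![w_1]\!]_F^{n_1}\circ[\![w_2]\!]_F^{n_2}$. If $n_i\ge|F|$, the corresponding walk in $F$ repeats an element, so $n_i$ can be decreased while keeping the pair $(p,\bot)$. The shorter word lies in $L_I(G)\cap\mathbf b$ and is a balanced factor of $W$. This contradicts minimality.

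Otherwise, $a=h(w_1)$ and $a'=-h(w_2)$ are positive, and $n_1a=n_2a'$. Put $g=\gcd(a,a')$, $u=w_1^{a'/g}$ and $v=w_2^{a/g}$. Then $W=u^qv^q$ for some $q\ge1$. The pair $(u,v)$ is a context, since $u$ is a prefix and $v$ a suffix of a balanced word and their heights are opposite.

By Lemma 1, $[\![u,v]\!]_F^q$ relates $(p,\bot)$ to a pair with equal components. If $q\ge|F|^2$, so does a smaller power, with exponent $q'$. Then $u^{q'}v^{q'}$ lies in $L_I(G)\cap\mathbf b$ and is a shorter balanced factor of $W$, again a contradiction.

It therefore suffices to try polynomially many pairs $(n_1,n_2)$. For each, test membership in $L_I(G)$, and test feasibility by Fact 1.

**Hardness for $N=1$.** Take an instance $c_1,\ldots,c_m,c$ of Subset Sum. The program sets $x'=0$. For $i=1,\ldots,m$, it then chooses between a statement $s_i\equiv x'=x+c_i$ and a statement $\bar s_i\equiv x'=x$. Finally, it tests $x=c$. Let $\mathbf b$ list all statements in program order, each starred. Then $[\![\mathcal P]\!]_{\mathbf b}\neq\emptyset$ exactly when the instance is solvable.

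**Hardness for $d=3$.** We use the encoding by primes of Stockmeyer and Meyer [22]. Given a 3-CNF formula, assign the $i$th prime $p_i$ to its $i$th variable. A number $n$ encodes the assignment in which this variable is true exactly when $p_i$ divides $n$. By the Chinese remainder theorem, every assignment is encoded by some $n$.

For a clause $C$, let $q_C$ be the product of the primes of its variables. This number is polynomial in the size of the formula, and the truth of $C$ depends only on $n\bmod q_C$. Introduce variables $x_{C,j}$ for $j\in\mathbb Z/q_C\mathbb Z$, and three statements:

- $t_0$ sets every $x_{C,0}$ to $1$ and all other variables to $0$;
- $t_1$ is the conjunction of all equations $x'_{C,j+1}=x_{C,j}$;
- $t_2$ tests $x_{C,j}=0$ for every $C$ and every residue $j$ that falsifies $C$.

Take the productions $I\to t_0X$ and $X\to t_1X\mid t_2$, and $\mathbf b=t_0^*t_1^*t_2^*$. The word $t_0t_1^nt_2$ is feasible exactly when $n$ encodes a satisfying assignment.

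If $d_0\ge3$ and one of $d_0,N_0$ is infinite, one of these two reductions applies. Theorem 1 gives membership in NP. ∎

## C Bounded Programs

We first recall a grammar for $L_I^{(k)}(G)$, as in [20]. The grammar $G_k$ has nonterminals $X^j$ for $X\in\Xi$ and *levels* $1\le j\le k$. Each production of $G$ gives rise to the corresponding productions among

$$X^j\to t,\qquad X^j\to t\,Y^j,\qquad X^j\to\langle t\,Y^{j-1}\,t\rangle Z^j\;\mid\;\langle t\,Y^{j}\,t\rangle Z^{j-1}\quad(j\ge2).$$

A parse tree with two subtrees has a derivation of index at most $j$ exactly when one subtree has a derivation of index at most $j-1$ and the other has one of index at most $j$. Indeed, the subtree completed last contributes at least one nonterminal throughout the derivation of the other. Conversely, one can derive the cheaper subtree first. By induction on trees, $L_{X^j}(G_k)=L_X^{(j)}(G)$.

### C.1 Proof of Lemma 9

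A nonterminal is *useful* if it occurs in a derivation of a terminal word from the initial nonterminal. A *pump* at $X$ is a step sequence $X\Rightarrow^*uXv$ with terminal words $u$ and $v$. We use the following property [13].

> (★) If a grammar generates a bounded language and $X$ is useful, there are words $\alpha_X,\beta_X$ such that every pump at $X$ has $u\in\alpha_X^*$ and $v\in\beta_X^*$.

To see this, note that the words $u$ form a monoid of factors of words in a bounded language. The set of such factors has polynomial growth, whereas two noncommuting words generate a monoid of exponential growth. So the words $u$ commute pairwise. We can take $\alpha_X$ to be the primitive root of any nonempty $u$, or $\varepsilon$ if there is none. The same argument applies to $v$.

**Part 1.** We claim that no useful $X$ satisfies $X\Rightarrow^*uXvXw$ with terminal words $u,v,w$.

Suppose otherwise. The two occurrences of $X$ separate at a call production, and the first lies between that call and its return. So $h(u)\ge1$. Choose $x\in L_X(G)$ and put $y=vxw$. Then $X\Rightarrow^*uXy$ and $h(y)=-h(u)$. By (★), $u$ is a power of $\alpha_X$, so $h(\alpha_X)>0$.

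For every $n$ we also have the pump $X\Rightarrow^*u\,(u^nxy^n)\,v\,X\,w$. Hence $y^n$ is a factor of a power of $\alpha_X$. Such factors have height at least $-2|\alpha_X|$, while $h(y^n)\le-n$. This contradiction proves the claim.

We now show, by induction on $j$, that a parse tree over at most $j$ distinct useful nonterminals has a derivation of index at most $j$. Let $X$ label the root. By the claim, all nodes labelled $X$ lie on one path, which we end at the lowest such node. Every subtree hanging from this path uses at most $j-1$ nonterminals, and so has a derivation of index at most $j-1$. Deriving each of these subtrees before continuing along the path gives index at most $j$. Taking $j=M$ proves Part 1.

**Part 2.** Assume $L_I^{(k)}(G)\neq\emptyset$, and remove the useless nonterminals of $G_k$. Its language from $I^k$ is bounded, so (★) applies.

In a parse tree whose root has level $j$, the nodes of level $j$ form a path, the *spine*. Each spine node contributes at most two terminals and at most one subtree of level $j-1$.

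Let $s_j$ be the maximum, over nonterminals of level $j$, of the length of a shortest derivable word. Put $s_j=0$ if there is no such nonterminal, and $s_0=0$. A shortest word can be derived with no repeated nonterminal on the spine. Hence $s_j\le M(2+s_{j-1})$, and so $s_j\le(3M)^j$.

Suppose that a nonterminal $X$ of level $j$ has a pump with $u\neq\varepsilon$. Its spine is a closed walk among nonterminals of level $j$, one step of which contributes to $u$. There is a closed walk from $X$ of length at most $2M$ through the same step. Use shortest words for the side subtrees of this walk. No nonterminal derives $\varepsilon$, so the new pump still has $u\ne\varepsilon$. Therefore
$$|\alpha_X|\le2M(2+s_{j-1})\le2(3M)^k.$$
The same bound holds for $|\beta_X|$.

Let $\mathbf c$ be the product, in any order, of the expressions $\alpha_X^*$ and $\beta_X^*$ for the nonempty words $\alpha_X,\beta_X$, and of $a^*$ for every terminal $a$ occurring in $G$. Then $|\mathbf c|=|G|^{O(k)}$ and $\varepsilon\in\mathbf c$. Define $m_0=0$ and $m_j=M(4+m_{j-1})$, so that $m_j\le(5M)^j$.

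We show by induction on $j$ that every word derived from a nonterminal of level $j$ lies in $\mathbf c^{m_j}$. Start at the root, and jump to the last spine node carrying the same nonterminal. The part skipped is a pump, whose left and right words each lie in $\mathbf c$. The production at that last node contributes at most two terminals, each in $\mathbf c$, and at most one word of $\mathbf c^{m_{j-1}}$. Repeat from the next spine node, if there is one.

Each round removes a nonterminal from the rest of the spine, so there are at most $M$ rounds. Together they use at most $m_j$ factors $\mathbf c$. Thus $\mathbf c^{m_k}$ is the required bounded expression. ∎

### C.2 Proof of Theorem 3

**Upper bounds.** Guess a bounded expression $\mathbf b$ within the size bound of Lemma 9. Run the NP procedure of Theorem 1 on $\mathbf b$ and the program with grammar $G_k$ and initial nonterminal $I^k$.

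For any guess, acceptance implies $[\![\mathcal P]\!]^{(k)}\ne\emptyset$. For a guess that includes $L_I^{(k)}(G)$, the converse holds too. For constant $k$, this is an NP algorithm. For $k=M$, it runs in nondeterministic exponential time, and decides $[\![\mathcal P]\!]\ne\emptyset$ by Part 1 of Lemma 9.

**NP-hardness.** The Subset Sum program of Appendix B.3 has a finite language, and all its derivations have index $1$.

**NEXPTIME-hardness.** The following standard problem is NEXPTIME-complete. The input is a nondeterministic Turing machine with tape alphabet $\{0,1\}$ and a number $n$ in unary. The question is whether the machine, started on an all-zero tape, can be in its accepting state after exactly $2^n$ steps.

We use four variables $q,l,r,s$. The variable $q$ holds the state. The bits of $r$, least significant first, hold the scanned cell and the cells to its right. The bits of $l$ hold the cells to its left, nearest first. The variable $s$ is auxiliary.

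For $y\in\{l,r\}$ and a bit $b$, define two macros. Each consists of a statement, a loop and a test. A variable whose next value is not mentioned is left unchanged.

$$\begin{aligned}\mathrm{push}(y,b):&\quad[s'=y\wedge y'=b]\;\;[s\ge1\wedge s'=s-1\wedge y'=y+2]^*\;\;[s=0]\\ \mathrm{pop}(y,b):&\quad[s'=y\wedge y'=0]\;\;[s\ge2\wedge s'=s-2\wedge y'=y+1]^*\;\;[s=b]\end{aligned}$$

For $y\ge0$, the first macro replaces $y$ by $2y+b$. The second can be completed exactly when $y\bmod2=b$, and it replaces $y$ by $\lfloor y/2\rfloor$.

A procedure $P_0$ simulates one step of the machine. It chooses a transition, say one that reads $a$ and writes $b$, and it tests and updates $q$. It then proceeds as follows:

- for a move to the right, it runs $\mathrm{pop}(r,a);\ \mathrm{push}(l,b)$;
- for a move to the left, it chooses a bit $c$ and runs $\mathrm{pop}(r,a);\ \mathrm{push}(r,b);\ \mathrm{pop}(l,c);\ \mathrm{push}(r,c)$.

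For $1\le i\le n$, the procedure $P_i$ calls $P_{i-1}$ twice and then executes an identity statement. Calls and returns are interpreted by the identity, and their frame conditions are true. Thus $P_i$ simulates exactly $2^i$ steps. The main procedure sets $q$ to the initial state and $l,r$ to $0$, calls $P_n$, and tests that $q$ is accepting. Every occurrence of a statement has its own symbol.

This program is octagonal and nonrecursive, and can be built in polynomial time. Its semantics is nonempty exactly when the machine accepts.

It remains to check that the program is bounded. The language of $P_0$ is a finite union of products of letters and starred letters, and is therefore bounded. Bounded languages are closed under concatenation, so the languages of all the $P_i$ and of the main procedure are bounded as well. ∎
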